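\documentclass{amsproc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HO}{\mathbf{H}}
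\newcommand{\UEA}{\mathbf{U}}
\newcommand{\Fock}{\mathsf{F}}
\newcommand{\hw}{\mathsf{h}}
\newcommand{\ch}{\mathsf{c}}
\newcommand{\detp}{{\det}'}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}

\title[Commuting stacks and the Ising model]{Commuting stacks of reductive groups, spherical generation, and the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Borel--Moore homology of the commuting stack of any connected reductive group is generated by Hall induction from a maximal torus. This holds equivariantly for any torus scaling the two commuting elements, including the trivial torus, and no parameter is inverted. For orthogonal and symplectic groups we determine the resulting modules over the cohomological Hall algebra of $\mathbb{A}^2$: they are induced from the three Virasoro representations of the Ising model.
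\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hall induction}
Let $G$ be a connected complex reductive group with Lie algebra $\g$, and let $C_G=\{(x,y)\in\g^2\mid [x,y]=0\}$. The torus $\T=(\C^*)^2$ scales $x$ and $y$ with weights $t_1$ and $t_2$. For a torus $T$ acting through a homomorphism to $\T$, put
\[
\M_G^T=\HO^{\mathrm{BM}}_{G\times T}(C_G,\Q).
\]
We omit $T$ when it is trivial. A parabolic subgroup $P$ with Levi factor $L$ defines a \emph{Hall induction} map $\Ind_P\colon\M_L^T\to\M_G^T$.

For general linear groups these maps form the product of the cohomological Hall algebra $\A^T=\bigoplus_n\M^T_{\GL_n}$ of $\mathbb{A}^2$, introduced in \cite{SV}. Davison \cite{Da} identified $\A$ with the enveloping algebra of a degeneration of $W^+_{1+\infty}$, and proved that $\A^T$ is spherically generated for every $T$. His proof uses Lehn's commutator formula on Hilbert schemes to produce the single BPS class in each rank. Other groups have no such Hilbert schemes, and usually have several BPS classes.

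\subsection{Beyond type A}
For general $G$, Hennecart \cite{He} proved that $\M_G$ is pure. The integrality theorems of \cite{He,BDIKP} decompose it into pieces induced from the BPS cohomology of Levi subgroups, but do not say whether the BPS classes are themselves induced. Gubarevich \cite{Gu} embedded $\M_G^\T$ in a polynomial ring and found wheel conditions. He asks, for cotangent stacks of representations, whether induction from a maximal torus generates the homology, possibly after localisation, and whether wheel conditions describe the image. For quivers, localised statements of this kind are theorems of Jindal and Negu\c{t} \cite{JN}.

For orthogonal and symplectic groups the spaces $\M_G$ assemble into $\A$-modules, of the type constructed by Young \cite{Yo} and DeHority--Latyntsev \cite{DL}. To our knowledge these modules have not been determined. Physics offers a hint. Kac and Smilga \cite{KS} count ground states of matrix quantum mechanics by distinguished nilpotent orbits, and Hanany, Kol and Rajaraman \cite{HKR} observed that for classical groups these numbers form the character of a chiral fermion.

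\subsection{Results}
Fix a maximal torus and a Borel subgroup $H\subset B$, with Cartan subalgebra $\h$ and Weyl group $W$. Then $\M_H^T=\Q[\h]\otimes\HO_T$.

\begin{thmx}[Theorem \ref{sph}]\label{A}
For every connected reductive group $G$ and every $T$, the map $\Ind_B\colon\Q[\h]\otimes\HO_T\to\M_G^T$ is surjective.
\end{thmx}

The case of trivial $T$ implies all the others. For $E_8$ it says, for instance, that the classes of the eleven components of the nilpotent commuting variety are all induced from polynomials of degree eight.

Pushforward to $\g^2$ defines a map $\Phi\colon\M_G^\T\to\Q[\h]^W[t_1,t_2]$, which is injective \cite{Gu}. We describe its image by generators and by equations. Here $\z_L$ is the centre of $\fl$, and $\g^e$ is the centraliser of $e$.

\begin{thmx}[\S\ref{idealsec}]\label{B}
For $R\in\Q[\h]^W[t_1,t_2]$ the following are equivalent.
\begin{enumerate}
\item $R$ lies in the image of $\Phi$.
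\item For some $f\in\Q[\h][t_1,t_2]$,
\[
R=\sum_{w\in W}w\Big(f\prod_{\alpha>0}\frac{(t_1-\alpha)(t_2-\alpha)(t_1+t_2+\alpha)}{-\alpha}\Big).
\]
\item Let $e$ be a distinguished nilpotent element of a Levi subalgebra $\fl\supset\h$, with neutral element $2\mu\in\h$. Then $R(z-t_1\mu,t_1,t_2)$, as a polynomial in $z\in\z_L$, $t_1$ and $t_2$, is divisible by $\det(t_2+z-t_1\mu\mid\g/\g^e)$. The same holds with the roles of $t_1$ and $t_2$ exchanged.
\end{enumerate}
\end{thmx}

Theorems \ref{A} and \ref{B} answer the cohomological form of Gubarevich's questions for the adjoint representation, without localisation. We do not treat other representations. For $G=\GL_n$, Theorem \ref{A} is Davison's theorem, and our proof is independent of his.

Now let $\C^*$ scale $x$ only. By \cite{Da}, $\A^{\C^*}$ is the enveloping algebra of a $\Q[t]$-linear Lie algebra $\fw^t$, the Rees algebra of $W^+_{1+\infty}$. It has a basis $w_m(u^a)$ with $m\geq1$ and $a\geq0$; see \S\ref{Wsec}. The elements with $a$ odd span a subalgebra $\fk^t$. Write $\fw$ and $\fk$ for the specialisations at $t=0$, and consider the three $\A^T$-modules
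\[
\N^T_{0}=\bigoplus_{n\geq0}\M^T_{\Or_{2n}},\qquad
\N^T_{1/2}=\bigoplus_{n\geq0}\M^T_{\Or_{2n+1}},\qquad
\N^T_{1/16}=\bigoplus_{n\geq0}\M^T_{\Sp_{2n}}.
\]
Let $\Fock_\hw$ be the irreducible Virasoro module of central charge $\frac12$ and lowest weight $\hw$.

\begin{thmx}[Theorem \ref{ising}]\label{C}
For $\hw\in\{0,\frac12,\frac1{16}\}$ there is an isomorphism of $\A$-modules
\[
\N_\hw\cong\UEA(\fw)\otimes_{\UEA(\fk)}\Fock_\hw .
\]
Here $w_m(u)$ acts on $\Fock_\hw$ as the Virasoro operator $\mathsf L_{-m}$, and $w_m(u^{a})$ acts as zero for odd $a\geq3$. Likewise $\N_\hw^{\C^*}\cong\UEA(\fw^t)\otimes_{\UEA(\fk^t)}\Fock_\hw[t]$, where $\fk^t$ acts by the fermion bilinears \eqref{bil}.
\end{thmx}

The subspace $\Fock_\hw$ is spanned by the fundamental classes of the components of the nilpotent commuting varieties (omitting the abelian group $\SO_2$). So the top homology of these varieties realises the Ising model, with raising operators given by Hall correspondences.

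The proof of Theorem \ref{A} is uniform in $G$. Taking leading terms in $t_2$ turns classes into functions on $\h$, which we study along the residual subspaces of Heckman and Opdam \cite{HO}. This gives a PBW basis. It also reduces the theorem to a rank condition on a matrix whose rows are residual lines and whose columns are distinguished orbits. Each basis class attached to a distinguished orbit has two natural cycle representatives. Comparing their \emph{subleading} terms gives an orthogonality relation (Proposition \ref{orth}), which makes the matrix triangular. The relation between residual subspaces and equivariant localisation is in the spirit of Kazhdan--Okounkov \cite{KO}.

\subsection{Notation and conventions}
\begin{itemize}
\item Coefficients are rational, and $\HO_K=\HO(BK,\Q)$. The superscript $\C^*$ refers to the first factor of $\T$, and $t=-t_1$.
\item We put $r=\dim H$. Points of $\h$ are always rational, and $|\cdot|$ is a $W$-invariant Euclidean norm.
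\item Levi subgroups $L$ contain $H$, and $\ell(L)=r-\dim\z_L$. Polynomials on $\z_L$ are regarded as elements of $\HO_L$.
\item For $s\in\h$, we write $V^s_i$ for the $i$-eigenspace of $s$ on $V$, and $G^s_0$ for the centraliser of $s$. We drop $s$ when it is clear. The product of the nonzero eigenvalues of an operator is $\detp$.
\item A representation also denotes its associated vector bundles, and $\ch$ is the total Chern class.
\end{itemize}

\section{Algebraic background}

\subsection{Gradings}
We use the following facts from \cite{Vi} and \cite[Ch.~8]{CM}. Let $s\in\h$. The group $G_0$ has finitely many orbits in $\g_1$, and we write $e$ for a point of the open one. Every $v\in\g_1$ lies in an $\mathfrak{sl}_2$-triple $(v,h,v^-)$ with $h\in\g_0$ and $v^-\in\g_{-1}$. Since the centre acts trivially,
\begin{equation}\label{ineq}
\dim\g^s_0-\dim\g^s_1\geq\dim\z_G .
\end{equation}
Call $\mu\in\h\cap[\g,\g]$ \emph{distinguished} if equality holds for $s=\mu$. Then $e$ is a distinguished nilpotent with neutral element $2\mu$. The eigenvalues of $\mu$ on $\g$ are integers, and $-\mu\in W\mu$. The $W$-orbits of such $\mu$ correspond bijectively to the distinguished nilpotent orbits. Let $A_G(\mu)$ be the finite stabiliser of $e$ in $G_0/Z(G)^\circ$.

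A \emph{pair} $(L,\mu)$ consists of a Levi subgroup and an element distinguished for it. Its \emph{flat} is the affine subspace $\mu+\z_L$ of $\h$. Let $W_{L,\mu}$ be the group of automorphisms of $\z_L$ induced by the elements of $W$ that preserve the flat. By the Bala--Carter theorem, $W$-orbits of pairs correspond to nilpotent orbits of $G$. A \emph{generic} point of a flat is one outside a suitable finite union of proper affine subspaces. At such a point $s$, both $\g_0^s$ and $\g_1^s$ lie in $\fl$.

Suppose that $G$ is semisimple and $\lambda$ is distinguished. The open orbit in $\g_1^\lambda$ is the nonvanishing locus of $\delta(v)=\det(\ad v\colon\g_0\to\g_1)$. This polynomial transforms under $G_0$ by a character whose differential is $\tr(-\mid\g_1)$.

\begin{lemma}\label{trace}
Let $v\in\g_1^\lambda$ satisfy $\delta(v)=0$, and put $\xi=\lambda-h/2$. Then $\xi$ centralises $v$, and $\tr(\xi\mid\g_1)>0$.
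\end{lemma}
\begin{proof}
The element $\xi$ commutes with the triple and has trace zero on $\g_0$. The cokernel of $\ad v\colon\g_0\to\g_1$ is nonzero and is represented by lowest weight vectors, so $\xi=1-h/2\geq1$ on it. The kernel consists of highest weight vectors, so $\xi=-h/2\leq0$ on it.
\end{proof}

\subsection{Rays}
Let $G$ be semisimple and nontrivial. A \emph{ray} $\rho=(M,\mu,\varpi)$ consists of a pair $(M,\mu)$ with $\dim\z_M=1$ and a generator $\varpi$ of the cocharacter lattice of $Z(M)^\circ$. Let $P^\pm$ be the parabolic subgroups with Lie algebras $\g^{\pm\varpi}_{\geq0}$, and let $e_\mu$ lie in the open orbit of $\fm_1^\mu$. The element $\mu$ is not distinguished for $G$, because $\ad e_\mu\colon\g^\mu_0\to\g^\mu_1$ is surjective and kills $\varpi$.

Let $\lambda$ be distinguished for $G$. We say that $\rho$ \emph{meets} $\lambda$ if $s=\mu+\sigma\varpi$ lies in $W\lambda$ for some $\sigma>0$. This number $\sigma=\sigma_\rho(\lambda)$ is unique, because
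\begin{equation}\label{norm}
|\lambda|^2=|\mu|^2+\sigma^2|\varpi|^2 .
\end{equation}
In that case we define the nonzero rational numbers
\[
c_\rho(\lambda)=\frac{\detp(\varpi\mid\g_0^s)}{\detp(\varpi\mid\g_1^s)},\qquad
n_\rho(\lambda)=\frac{|A_G(\lambda)|}{|A_M(\mu)|}\,c_\rho(\lambda).
\]
Otherwise we set $\sigma_\rho(\lambda)=c_\rho(\lambda)=n_\rho(\lambda)=0$. The opposite ray $(M,\mu,-\varpi)$ gives the same three numbers. Indeed, if $w\in W_M$ sends $\mu$ to $-\mu$, then the automorphism $-w$ of the root system exchanges the two rays and preserves $W\lambda$.

To compute $c_\rho$, decompose $\fu=\g^\varpi_{>0}$ into irreducible modules for the triple of $e_\mu$, on each of which $\varpi$ acts by a scalar $j$, its \emph{level}. Given $\sigma>0$, call a summand of dimension $d$ a \emph{pole} if $j\sigma=(d+1)/2$, and a \emph{zero} if $j\sigma=(d-1)/2$. Put $s=\mu+\sigma\varpi$. The cokernel of $\ad e_\mu\colon\g^s_0\to\g^s_1$ is represented by the span $\Sigma\subset\fu_1$ of the lowest weight vectors of the poles. The kernel is the sum of $\z_M$ and one line of level $-j$ for each zero. So $s$ is distinguished exactly when there is one more pole than there are zeros, and then
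\begin{equation}\label{cformula}
c_\rho(s)=\prod_{\text{zeros}}(-j)\Big/\prod_{\text{poles}}j .
\end{equation}

\begin{lemma}\label{exists}
Every distinguished $\lambda$ is met by some ray.
\end{lemma}
\begin{proof}
The hypersurface $\delta=0$ contains an orbit of codimension one in $\g_1$. Choose $v$ in this orbit with $h\in\h$. Its stabiliser in $\g_0$ is spanned by $\xi=\lambda-h/2$. Let $M$ be the centraliser of $\xi$. Since $\lambda$ acts as $h/2$ on $\fm$, the map $\ad v\colon\fm_0\to\fm_1$ is surjective with one-dimensional kernel. By \eqref{ineq}, $\z_M$ is spanned by $\xi$ and $h/2$ is distinguished for $M$.
\end{proof}

\subsection{A Gauss--Bonnet formula}\label{GBsec}
The next lemma is a variant of the formula for the Euler characteristic of the complement of a free divisor in terms of logarithmic Chern classes; compare \cite{Al}.

\begin{lemma}\label{GB}
Let $\lambda$ be distinguished for a semisimple group $G$. Let $G_0$ act properly, with finite stabilisers, on a complex manifold $X$, and assume that the orbifold $Y=[X/G_0]$ is compact. If $\pi\colon X\to\g_1$ is an equivariant holomorphic submersion, then
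\[
\int_Y\ch(TY+\g_0-\g_1)=\chi(\pi^{-1}(e))/|A_G(\lambda)| .
\]
\end{lemma}
\begin{proof}
The bundle $\ker d\pi$ descends to a bundle $\mathcal E$ on $Y$, of rank $n=\dim Y$ and of class $TY+\g_0-\g_1$. Let $\kappa$ be the character of $\delta$. By properness there is a smooth real function $\psi$ on $X$ with $\psi(gx)=\psi(x)+\log|\kappa(g)|^2$. The form $\partial\psi$ is invariant, so it restricts to a smooth section of $\mathcal E^*$.

This section does not vanish at a point $x$ with $\delta(\pi(x))=0$. Indeed, the element $\xi$ of Lemma \ref{trace} gives a vector in $\ker d\pi$ on which $\partial\psi$ takes the value $\tr(\xi\mid\g_1)$.

The rest of $Y$ is $Y^\circ=[\pi^{-1}(e)/A_G(\lambda)]$. There $\mathcal E=TY^\circ$, and our section is $\partial$ of the invariant function $\psi-\log|\delta\circ\pi|^2$. This function is proper and bounded below on $Y^\circ$, and we have just seen that its critical set is compact. By the Poincar\'e--Hopf theorem, its gradient has total index $\chi(\pi^{-1}(e))$ on $\pi^{-1}(e)$. Hence $\int_Y\ch_n(\mathcal E^*)=(-1)^n\chi(\pi^{-1}(e))/|A_G(\lambda)|$.
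\end{proof}

Let $(L,\mu)$ be a pair, $P$ a parabolic subgroup with Levi factor $L$, and $s\in\mu+\z_L$. With $e$ in the open orbit of $\g_1^s$, define
\begin{gather*}
F_P(s)=\{g\in G_0^s\mid g^{-1}e\in\fp\}/(G_0^s\cap P),\\
n_P(s)=\int_{F_P(s)}\ch(TF_P(s)+\fl_0-\fl_1).
\end{gather*}
The variety $F_P(s)$ is projective, and it is smooth because the orbit of $e$ is open. At a generic point of the flat it is a point, so that $n_P(s)=1$.

\begin{proposition}\label{npm}
If the ray $\rho$ meets $\lambda$ and $\sigma=\sigma_\rho(\lambda)$, then
\[
n_{P^\pm}(\mu\pm\sigma\varpi)=n_\rho(\lambda),\qquad n_{P^\mp}(\mu\pm\sigma\varpi)=0 .
\]
\end{proposition}
\begin{proof}
By passing to the opposite ray, it suffices to treat $s=\mu+\sigma\varpi$. Lemma \ref{trace} for $v=e_\mu$ gives $\tr(\varpi\mid\g_1)>0$. If $v\in\fp^-\cap\g_1$, then $\varpi(a)v$ has a limit as $a\to\infty$, while $\delta(\varpi(a)v)=a^{\tr(\varpi\mid\g_1)}\delta(v)$. So $\delta(v)=0$, and $F_{P^-}(s)$ is empty.

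Let $U$ be the unipotent radical of $G_0\cap P^+$. The action map $U\times(e_\mu+\Sigma)\to e_\mu+\fu_1$ is an isomorphism. Indeed, $\varpi$ contracts both affine spaces to a point, and the map is equivariant and bijective on the tangent spaces at these points. Put $Z=Z(M)^\circ$ and
\[
X'=\{g\in G_0\mid g^{-1}e\in e_\mu+\Sigma\}/Z .
\]
We apply Lemma \ref{GB} twice.

First take the group $M/Z$ and the manifold $\{g\in G_0\mid g^{-1}e\in\fp^+\}/ZU$, with $\pi(g)$ the component of $g^{-1}e$ in $\fm_1$. The quotient is $F_{P^+}(s)$, and the fibre over $e_\mu$ is $X'$. So $n_{P^+}(s)=\chi(X')/|A_M(\mu)|$.

Next take the group $G$ and the manifold $G_0\times_Z(\Sigma\smallsetminus0)$, with $\pi(g,v)=g(e_\mu+v)$. This is a submersion, since $[\g_0,e_\mu]+\Sigma=\g_1$ and $\varpi$ contracts $\Sigma$. The fibre over $e$ is again $X'$. The quotient $Y$ is the weighted projective stack whose weights are the levels of the poles, and $TY+\g_0-\g_1=\bigoplus_{\text{zeros}}\mathcal O(-j)$. By \eqref{cformula}, $c_\rho(\lambda)=\chi(X')/|A_G(\lambda)|$.
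\end{proof}

\subsection{The Lie algebra $W^+_{1+\infty}$ and free fermions}\label{Wsec}
Let $\fw^t$ consist of the sums of symbols $w_m(f)$, for $m\geq1$, which are $\Q[t]$-linear in $f\in\Q[u,t]$. The bracket is
\begin{equation}\label{bracket}
[w_m(f),w_n(f')]=w_{m+n}\left(\frac{f(u+\frac{nt}2)f'(u-\frac{mt}2)-f(u-\frac{nt}2)f'(u+\frac{mt}2)}{t}\right).
\end{equation}
At $t=1$ this is the Lie algebra $W^+_{1+\infty}$ of the differential operators $z^mf(D+m/2)$, where $D=z\,d/dz$. The symbols with $f$ odd in $u$ form the subalgebra $\fk^t$.

Let $I$ be $\frac12+\Z$ or $\Z$. Consider operators $\phi_p$, for $p\in I$, with $\phi_p\phi_q+\phi_q\phi_p=\frac12\delta_{p+q,0}$. The Fock space is generated by a vector $v_0$ with $\phi_pv_0=0$ for $p>0$, and with $\phi_0v_0=\frac12v_0$ if $I=\Z$. It has a basis
\[
\phi_\nu=\phi_{-\nu_1}\cdots\phi_{-\nu_k}v_0,\qquad \nu=\{\nu_1>\dots>\nu_k>0\}\subset I .
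\]
Consider the assignment
\begin{equation}\label{bil}
w_m(u^{2a+1})\longmapsto 2t^{2a}\sum_{0<\sigma\in m/2+I}\sigma^{2a+1}\,\phi_{-\sigma-m/2}\,\phi_{\sigma-m/2};
\end{equation}
representations of this kind are studied in \cite{KWY}. For $a=0$ the right side is the standard operator $\mathsf L_{-m}$. These operators, and their adjoints for the form $\langle\phi_\nu,\phi_{\nu'}\rangle=2^{-k}\delta_{\nu,\nu'}$, generate a Virasoro action of central charge $\frac12$. For $I=\frac12+\Z$ the parts with $k$ even and $k$ odd are $\Fock_0$ and $\Fock_{1/2}$. For $I=\Z$ the whole space is $\Fock_{1/16}$. See \cite[Lectures 3 and 12]{KR}.

\section{Hall induction background}

\subsection{Induction and cycles}
We say that a class in $\M_G^T$ has \emph{degree} $k$ if its equivariant homological degree is $2(\dim\g+r-k)$. On $\M^T_H$ this is the polynomial degree. For a representation $V$, let $E_1(V)$, $E_2(V)$ and $E_{12}(V)$ be the Euler classes of $V$ twisted by the weights $t_1$, $t_2$ and $t_1+t_2$.

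Let $\fp=\fl\oplus\fu$ be parabolic. The map $\Ind_P$ is the composite of three operations:
\begin{itemize}
\item pull back from $C_L$ to its preimage in $\fp^2$;
\item cap with the localised Euler class of the $\fu$-valued section $[x,y]$;
\item apply $G\times_P-$ and push forward to $C_G$.
\end{itemize}
It preserves degrees, is $\HO_T$-linear, and commutes with change of $T$. By the projection formula,
\begin{equation}\label{shuffle}
\Phi(\Ind_P\gamma)=\int_{G/P}\Phi(\gamma)\,E_1(\g/\fp)E_2(\g/\fp)E_{12}(\fu).
\end{equation}
For $P=B$ this is the expression in Theorem \ref{B}(2).

Let $Q$ be a parabolic subgroup, and let $V_1,V_2,V_3\subset\g$ be $Q$-submodules with $[V_1,V_2]\subset V_3$. The commutator is a section of the bundle $V_3$ on $G\times_Q(V_1\times V_2)$. Pushing forward its localised Euler class gives a class $[\fq;V_1,V_2,V_3]\in\M_G^\T$, whose image under $\Phi$ is
\begin{equation}\label{integral}
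\int_{G/Q}f\,E_1(\g/V_1)E_2(\g/V_2)E_{12}(V_3)
\end{equation}
with $f=1$. For distinguished $\mu$, using the grading by $\mu$, we put
\[
\beta_\mu=(-1)^{\ell(G)}\,[\g_{\geq0};\ \z_G+\g_{\geq1},\ \z_G+\g_{\geq1},\ \g_{\geq2}].
\]
This class has degree $\ell(G)$. When $G$ is semisimple we also put
\[
\beta'_\mu=(-1)^{r}\,[\g_{\leq0};\ \g_{\leq1},\ \g_{\leq-1},\ \g_{\leq0}],
\]
which has the same degree. For semisimple $G$, both cycles have $\fq/V_2\cong\g_0$ and $V_1/V_3\cong\g_1$.

Let $(L,\mu)$ be a pair and $f\in\Q[\z_L]$. By \eqref{shuffle}, $\Phi(\Ind_P(f\beta_\mu))$ is $(-1)^{\ell(L)}$ times \eqref{integral} for
\begin{equation}\label{inddata}
\fq=\fl^\mu_{\geq0}+\fu,\qquad V_1=V_2=\z_L+\fl^\mu_{\geq1}+\fu,\qquad V_3=\fl^\mu_{\geq2}+\fu .
\end{equation}

\subsection{Graded dimensions}
We use one deep input: \emph{the mixed Hodge structure on $\M_G$ is pure}. This is due to Hennecart \cite[\S1.1.4]{He}; see also \cite{BDIKP}.

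\begin{proposition}\label{dims}
The homology $\M_G$ is concentrated in even homological degrees. It has the same graded dimension as
\[
\bigoplus_{(L,\mu)/W}\Q[\z_L]^{W_{L,\mu}},
\]
where the degrees in the summand of $(L,\mu)$ are raised by $\ell(L)$. Consequently $\M^T_G$ is a free $\HO_T$-module, and $\M_G^T=\M_G^\T\otimes_{\HO_\T}\HO_T$.
\end{proposition}
\begin{proof}
By purity, the first two claims can be read off from the Hodge--Deligne series of $C_G/G$. By Katz's theorem \cite[Appendix]{HRV}, it suffices to compute $|C_G(\mathbb F_q)|/|G(\mathbb F_q)|$ for split $G$ in large characteristic.

Let $x\in\g$, let $S$ be a maximal torus of $Z_G(x)$, and let $L=Z_G(S)$. Then $S=Z(L)^\circ$ and $x=z+e$, with $z$ central and $e$ distinguished in $\fl$. So the adjoint orbits are parametrised by the disjoint union of the quotients $\z_L/W_{L,\mu}$. Moreover $\HO_{Z_G(x)}$ is the ring of invariants in $\Q[\z_L]$ of the stabiliser of $z$ in $W_{L,\mu}$.

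A Frobenius-stable orbit contributes $q^{\dim Z_G(x)}$ times the number of points of the stack $BZ_G(x)$. By the trace formula \cite{Be}, this is the average of $\det(1-q^{-1}w)^{-1}$ over those $w\in W_{L,\mu}$ with $w\,\mathrm{Fr}(z)=z$. For fixed $w$ this equation has $q^{\dim\z_L}$ solutions. So the pair $(L,\mu)$ contributes
\[
\frac{q^{\dim\z_L}}{|W_{L,\mu}|}\sum_{w\in W_{L,\mu}}\frac1{\det(1-q^{-1}w)} .
\]
A class of degree $k$ contributes $q^{r-k}$, and the first two claims follow from Molien's formula. The spectral sequence for $T$-equivariant homology then degenerates by evenness, which gives the rest.
\end{proof}

\section{Leading terms and a PBW basis}

\subsection{The functionals $\theta_s$}
\begin{lemma}\label{wheel}
Let $K\subset G\times\T$ be a closed subgroup fixing $(v,0)\in\g^2$, and let $\gamma\in\M_G^\T$. Then the restriction of $\Phi(\gamma)$ to $\HO_K$ is divisible by $E_2(\g/\g^v)$.
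\end{lemma}
\begin{proof}
Gysin pullback to $\{v\}\times\g$ commutes with pushforward. The intersection of $C_G$ with $\{v\}\times\g$ is the vector space $\g^v$, whose homology is generated over $\HO_K$ by its fundamental class.
\end{proof}

Take $v=e\in\g_1^s$, and let $K$ be the torus with Lie algebra spanned by $(s,-1,0)$ and $(0,0,1)$. The zero eigenspace of $s$ on $\g/\g^e$ has dimension $\dim\g_1^s$. So the polynomial $\Phi(\gamma)(s,-1,\epsilon)$ is divisible by $\epsilon^{\dim\g_1^s}$. Let $D(s)$ be the product of $\alpha(s)-1$ over the roots with $\alpha(s)\neq1$, and define
\[
\theta_s(\gamma)=\lim_{\epsilon\to0}\frac{\Phi(\gamma)(s,-1,\epsilon)}{\epsilon^{\dim\g^s_1}D(s)} .
\]
This depends only on $Ws$. We have $\theta_s(t\gamma)=\theta_s(\gamma)$ and $\theta_s(t_2\gamma)=0$. So $\theta_s$ descends to $\M_G^{\C^*}=\M_G^\T/t_2\M_G^\T$.

\begin{lemma}\label{loc}
Suppose that $V_2\subset\fq$, $V_3\subset V_1$ and $f\in\HO_Q$. Put $K_0=\fq/V_2$ and $K_1=V_1/V_3$. Evaluate \eqref{integral} at $(s_0,-1,\epsilon)$ and divide by $\epsilon^{\dim\g_1}D(s_0)$. The result is a sum over the $W_Q$-orbits of points $s\in Ws_0$, of terms
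\[
(-1)^r\epsilon^{k}\left(f(s)\,\frac{\detp(s\mid K_0)}{\detp(s-1\mid K_1)}\int_F\ch\big(TF+(K_0)^s_0-(K_1)^s_1\big)+O(\epsilon)\right).
\]
Here $k=\dim(K_0)^s_0-\dim(K_1)^s_1$ and $F=\{g\in G_0^s\mid g^{-1}e\in V_1\}/(G_0^s\cap Q)$.
\end{lemma}
\begin{proof}
Apply the localisation formula for the action of $s_0$ on $G/Q$. The fixed components are indexed by the stated orbits, and the component of $s$ is $G_0^s/(G_0^s\cap Q)$. Two factors of the integrand have weights that vanish at $\epsilon=0$.

The first is the top Chern class of $(\g/V_1)_1$. It is the class of $F$, the zero locus of the section defined by $e$. This section is transverse because the orbit of $e$ is open.

The second is the Euler class of $(\g/V_2)_0\oplus(V_3)_1$, twisted by the weight $\epsilon$. On $F$ this bundle has class $TF+\g_1+(K_0)_0-(K_1)_1$, where $\g_1$ is a trivial bundle. So the integral over $F$ of this factor against a class of degree $2j$ is a multiple of $\epsilon^{\dim\g_1+k+j}$.

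To leading order we may therefore replace the remaining factors, including the inverse normal Euler class, by their constant terms. These multiply to
\[
f(s)\,\detp(s-1\mid\g)\,\detp(s\mid K_0)/\detp(s-1\mid K_1),
\]
and $\detp(s-1\mid\g)=(-1)^rD(s)$.
\end{proof}

\begin{proposition}\label{values}
For a pair $(L,\mu)$ and $f\in\Q[\z_L]$,
\[
\theta_{s_0}(\Ind_P(f\beta_\mu))=\sum_{s\in Ws_0\cap(\mu+\z_L)}f(s)\,n_P(s).
\]
If $G$ is semisimple, then $\theta_s(\beta_\lambda)$ and $\theta_s(\beta'_\lambda)$ are both equal to $1$ for $s\in W\lambda$, and to $0$ otherwise.
\end{proposition}
\begin{proof}
For the data \eqref{inddata} we have $K_0=\fl_0^\mu/\z_L$ and $K_1=\fl_1^\mu\oplus\z_L$. Let $M$ be the centraliser of $\mu-s$ in $L$. By \eqref{ineq},
\begin{equation}\label{excess}
k=\dim\fm_0-\dim\fm_1-\dim\z_L\geq\dim\z_M-\dim\z_L .
\end{equation}
So $k\geq0$, with equality exactly when $s\in\mu+\z_L$. Such a point is fixed by $W_Q$. For it $F=F_P(s)$, and the ratio of determinants is $(-1)^{\dim\z_L}$. The signs cancel, which proves the formula. The case $L=G$ gives the values of $\beta_\lambda$, and the same argument applies to $\beta'_\lambda$.
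\end{proof}

\subsection{The basis}
\begin{theorem}\label{PBW}
Choose one pair $(L,\mu)$ in each $W$-orbit. For each of them, choose homogeneous $f_i\in\Q[\z_L]$ whose averages form a basis of $\Q[\z_L]^{W_{L,\mu}}$, and parabolic subgroups $P_i$ with Levi factor $L$.
\begin{enumerate}
\item The classes $\Ind_{P_i}(f_i\beta_\mu)$ form an $\HO_T$-basis of $\M_G^T$, for every $T$.
\item A homogeneous $\gamma\in\M_G^{\C^*}$ involves only pairs with $\dim\z_L\leq d$ if and only if $\theta_s(\gamma)=0$ at the generic points of all flats of dimension greater than $d$. In particular $\gamma=0$ if all $\theta_s(\gamma)$ vanish.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider a nontrivial homogeneous $\Q[t]$-linear combination $\gamma$ of these classes in $\M_G^{\C^*}$. Among the pairs that occur, choose $(L,\mu)$ with $\dim\z_L$ maximal. A generic point $s=\mu+z$ of its flat lies on no $W$-translate of the flat of any other pair that occurs. By Proposition \ref{values},
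\[
\theta_s(\gamma)=\sum_ia_i\sum_{w\in W_{L,\mu}}f_i(wz)
\]
for constants $a_i$ that are not all zero. This is nonzero for generic $z$. On the other hand, $\theta_s(\gamma)$ vanishes at the generic points of all flats of larger dimension.

So the classes are independent over $\Q[t]$. By Proposition \ref{dims} they form a basis of $\M_G^{\C^*}$, and (2) follows. The graded Nakayama lemma and base change give (1).
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item The map $\Phi$ is injective, and Hall induction is transitive.
\item Let $G$ be semisimple, and let $\gamma\in\M_G^{\C^*}$ have degree $k$. Suppose that $\theta_s(\gamma)=0$ at the generic points of all flats of positive dimension. Then $\gamma=0$ if $k<r$. Otherwise $\gamma=t^{k-r}\sum_\lambda\theta_\lambda(\gamma)\beta_\lambda$, summed over the $W$-orbits of distinguished elements.
\end{enumerate}
\end{corollary}
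\begin{proof}
A nonzero homogeneous class is of the form $t_2^j\gamma$ with $\gamma$ nonzero modulo $t_2$. Then some $\theta_s(\gamma)$ is nonzero, so $\Phi(\gamma)\neq0$. Transitivity now follows from \eqref{shuffle}. Part (2) is the case $d=0$ of Theorem \ref{PBW}(2).
\end{proof}

For semisimple $G$, the cycles $\beta_\lambda$ have dimension $\dim\g$ and lie in the variety of commuting nilpotent pairs. By Premet's theorem \cite{Pr}, this variety has pure dimension $\dim\g$, and its components are indexed by the distinguished orbits. So the $\beta_\lambda$ form a basis for the span of the fundamental classes of the components.

\section{Proofs of main results}

\subsection{An orthogonality relation}
\begin{proposition}\label{orth}
Let $G$ be semisimple, and let $\lambda,\lambda'$ be distinguished and not $W$-conjugate. Then, summing over $W$-orbits of rays $\rho=(M,\mu,\varpi)$,
\[
\sum_\rho|\varpi|^2\,c_\rho(\lambda)\,n_\rho(\lambda')\,\min\big(\sigma_\rho(\lambda),\sigma_\rho(\lambda')\big)=0 .
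\]
\end{proposition}
\begin{proof}
If $|\lambda|=|\lambda'|$, then no ray meets both, by \eqref{norm}. So assume that the norms differ.

By Proposition \ref{values} and Theorem \ref{PBW}(2), $\beta_\lambda$ and $\beta'_\lambda$ agree modulo $t_2$. Write
\[
\beta_\lambda-\beta'_\lambda=t_2\gamma,
\]
where $\gamma\in\M_G^\T$ has degree $r-1$. We compute $\theta_{s_0}(\gamma)$ for $s_0\notin W\lambda$. It is the coefficient of $\epsilon$ in the difference of two sums given by Lemma \ref{loc}.

Both sums are indexed by the orbits of the stabiliser of $\lambda$ in $Ws_0$, and in both $K_0=\g_0^\lambda$ and $K_1=\g_1^\lambda$. Let $M$ be the centraliser of $\lambda-s$. By \eqref{excess}, the exponent $k=\dim\fm_0-\dim\fm_1$ is at least $1$. It equals $1$ exactly when there is a ray $\rho=(M,\mu,\varpi)$, necessarily unique, with
\[
\lambda=\mu+\sigma\varpi,\quad\sigma>0,\qquad s=\mu+\tau\varpi .
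\]
The stabiliser of a ray in $W$ fixes its flat pointwise. So the terms with $k=1$ are indexed by a $W$-orbit of rays $\rho$ meeting $\lambda$, together with a number $\tau$ such that $\mu+\tau\varpi\in Ws_0$.

Consider such a term. The operators $s$ on $\g_0^\lambda$ and $s-1$ on $\g_1^\lambda$ both act as $(\tau-\sigma)\varpi$. The second has one more nonzero eigenvalue than the first. So the ratio of determinants is $c_\rho(\lambda)/(\tau-\sigma)$.

Next, $\lambda=s+(\sigma-\tau)\varpi$. If $\tau<\sigma$, the variety $F$ is therefore $F_{P^+}(s)$ for $\beta_\lambda$ and $F_{P^-}(s)$ for $\beta'_\lambda$. If $\tau>\sigma$, these are exchanged. Hence
\begin{equation}\label{first}
\theta_{s_0}(\gamma)=-\sum_{\rho,\tau}\frac{c_\rho(\lambda)}{|\sigma_\rho(\lambda)-\tau|}\Big(n_{P^+}(\mu+\tau\varpi)-n_{P^-}(\mu+\tau\varpi)\Big).
\end{equation}

Let $s_0$ be a generic point of a flat of positive dimension. Then every $\mu+\tau\varpi$ occurring in \eqref{first} is generic on its line, so $n_{P^+}=n_{P^-}=1$ there, and $\theta_{s_0}(\gamma)=0$. Since $\gamma$ has degree $r-1$, Corollary \ref{cor}(2) shows that it vanishes in $\M_G^{\C^*}$.

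It follows that \eqref{first} also vanishes for $s_0=\lambda'$. In this case $\tau=\pm\sigma'$, where $\sigma'=\sigma_\rho(\lambda')$. With $\sigma=\sigma_\rho(\lambda)$, Proposition \ref{npm} gives
\[
0=\sum_{\rho\text{ meeting }\lambda,\lambda'}c_\rho(\lambda)\,n_\rho(\lambda')\Big(\frac1{|\sigma-\sigma'|}-\frac1{\sigma+\sigma'}\Big).
\]
By \eqref{norm}, the last factor equals $2|\varpi|^2\min(\sigma,\sigma')\big/\big||\lambda|^2-|\lambda'|^2\big|$.
\end{proof}

\begin{example}
In type $G_2$ there are two orbits of rays. The table lists $(\sigma_\rho,c_\rho)$, computed from \eqref{cformula}, with $|\varpi|^2$ given up to a common factor.
\[
\begin{array}{c|c|c|c}
M&|\varpi|^2&\text{subregular}&\text{regular}\\ \hline
\text{short root}&1&(1/2,\ 1/2)&(5/2,\ 1)\\
\text{long root}&3&(1/2,\ -1/6)&(3/2,\ 1)
\end{array}
\]
Both groups $A_M(\mu)$ are trivial, and the relation reads $1\cdot\frac12\cdot\frac12-3\cdot\frac16\cdot\frac12=0$.
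\end{example}

\subsection{Spherical generation}
\begin{theorem}\label{sph}
The map $\Ind_B\colon\M_H^T\to\M_G^T$ is surjective for all $G$ and $T$.
\end{theorem}
\begin{proof}
By Proposition \ref{dims} and the graded Nakayama lemma, it suffices to treat $T=\C^*$. We induct on $\ell(G)$, the case of a torus being trivial. If $G'$ is the derived group, then $\M^T_G=\Q[\z_G]\otimes\M^T_{G'}$, compatibly with induction. So we may assume that $G$ is semisimple.

By the inductive hypothesis and transitivity, the image $\mathcal S$ of $\Ind_B$ contains every class induced from a proper Levi subgroup. By Theorem \ref{PBW}, it remains to show that $\mathcal S$ contains each $\beta_\lambda$.

For a ray $\rho=(M,\mu,\varpi)$, let $u$ be the linear function on $\z_M$ with $u(\varpi)=1$. Put
\[
\gamma_\rho=\Ind_{P^+}(u\beta_\mu)-\Ind_{P^-}(u\beta_\mu)\in\mathcal S .
\]
This class has degree $r$. By Proposition \ref{values}, $\theta_s(\gamma_\rho)$ vanishes at the generic points of all flats of positive dimension. Corollary \ref{cor}(2) and Propositions \ref{values} and \ref{npm} therefore give
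\[
\gamma_\rho=2\sum_{\lambda'}\sigma_\rho(\lambda')\,n_\rho(\lambda')\,\beta_{\lambda'} .
\]

Now consider the element $\sum_\rho|\varpi|^2c_\rho(\lambda)\gamma_\rho$ of $\mathcal S$. Suppose that $\lambda'\notin W\lambda$ and $|\lambda'|\leq|\lambda|$. Then $\sigma_\rho(\lambda')\leq\sigma_\rho(\lambda)$ for every ray meeting both. So the coefficient of $\beta_{\lambda'}$ vanishes, by Proposition \ref{orth}. The coefficient of $\beta_\lambda$ is
\[
2\sum_\rho|\varpi|^2\,\sigma_\rho(\lambda)\,\frac{|A_G(\lambda)|}{|A_M(\mu)|}\,c_\rho(\lambda)^2,
\]
which is positive by Lemma \ref{exists}. Descending induction on $|\lambda|$ gives $\beta_\lambda\in\mathcal S$.
\end{proof}

\subsection{The image of $\Phi$}\label{idealsec}
\begin{proof}[Proof of Theorem \ref{B}]
Conditions (1) and (2) are equivalent by Theorem \ref{sph} and \eqref{shuffle}. For $e$ as in (3), let $K$ be the stabiliser of $(e,0)$ in $G\times\T$. It has a maximal torus with Lie algebra $\{(z-t_1\mu,t_1,t_2)\}$. So (1) implies (3), by Lemma \ref{wheel} and the symmetry exchanging $x$ and $y$.

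For the converse we argue one orbit at a time, as is done for quivers in \cite{Ne,JN}. Let $R$ satisfy (3). The nilpotent cone is cut out by $r$ homogeneous invariants, so its class is a nonzero multiple of $t_1^r$. Hence $t_1^rR$ is pushed forward from the product of the nilpotent cone with $\g$.

We claim that any $R'$ which satisfies (3), and is the pushforward of a class $a$ on $Y\times\g$ for a closed union $Y$ of nilpotent orbits, lies in the image of $\Phi$. We induct on the number of orbits. Let $O=Ge$ be open in $Y$. The restriction of $a$ to $O\times\g$ is an element $a_O\in\HO_K$, and
\[
R'|_K=a_O\,E_1(\g/[\g,e]).
\]
The last factor is nonzero and does not involve $t_2$, while $E_2(\g/\g^e)$ is monic in $t_2$. By (3) and division with remainder, $E_2(\g/\g^e)$ divides $a_O$ in $\HO_K$. So $a_O$ is pushed forward from the vector bundle $C_G\cap(O\times\g)$ over $O$.

All these bundles have only even equivariant homology, so this class extends to $C_G\cap(Y\times\g)$. After subtracting the extension, $a$ comes from $(Y\smallsetminus O)\times\g$, and (3) still holds. This proves the claim.

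Thus $t_1^rR=\Phi(\gamma_1)$, and by symmetry $t_2^rR=\Phi(\gamma_2)$. Then $t_2^r\gamma_1=t_1^r\gamma_2$ in the free $\Q[t_1,t_2]$-module $\M^\T_G$. So $t_1^r$ divides $\gamma_1$, and $R$ lies in the image of $\Phi$.
\end{proof}

\subsection{Classical groups}
The product on $\A^T$ is induction from the stabiliser of the span of the first $m$ coordinate vectors. The group $\GL_m$ has one orbit of distinguished elements $\mu$. Let $u$ be the average of the diagonal entries, and put $w_m(f)=f(u)\beta_\mu\in\M^{\C^*}_{\GL_m}$. To fix normalisations we first recover a theorem of \cite{Da}.

\begin{proposition}\label{typeA}
The classes $w_m(f)$ satisfy \eqref{bracket}, and $\A^{\C^*}=\UEA(\fw^t)$.
\end{proposition}
\begin{proof}
Take $f$ and $f'$ homogeneous. By Proposition \ref{values}, the two products of $w_m(f)$ and $w_n(f')$ have the same values at the generic points of all flats of dimension at least two. By Theorem \ref{PBW}(2), their difference is $w_{m+n}(f'')$ for some homogeneous $f''$.

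A point of the one-dimensional flat is a string of $m+n$ consecutive numbers, with average $u$. Here $G_0=H$, and $e$ raises eigenvalues by one. So $F_P(s)$ is a point if the first block of $s$ consists of the $m$ largest entries, and is empty otherwise. The value of $w_m(f)w_n(f')$ is therefore $f(u+\frac n2)f'(u-\frac m2)$. This proves \eqref{bracket} at $t=1$, and homogeneity gives it in general. Ordered monomials in the $w_m(u^a)$ form a basis, by Theorem \ref{PBW}(1).
\end{proof}

Now let $G_N$ be $\Or_N$, with $I=\frac12+\Z$, or $\Sp_N$, with $I=\Z$. The stabiliser of an isotropic $m$-plane in $G_{N+2m}$ has Levi factor $\GL_m\times G_N$. Induction from it defines the action of $\A^T$ on $\N^T_\hw$.

For the disconnected group $\Or_N$ we use the same definitions as before. Here $W$ is the group of all signed permutations, centralisers are taken in $\Or_N$, and the Levi subgroups are $\prod\GL_{m_i}\times\Or_{N'}$. The proofs of Proposition \ref{npm}, Lemma \ref{loc} and Proposition \ref{values} apply unchanged.

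Theorem \ref{PBW} also holds for $\Or_N$. Indeed, for $\SO_N$ it provides a filtration whose $d$th graded piece is identified by $\theta$ with the Weyl-invariant polynomial functions on the disjoint union of the $d$-dimensional flats, tensored with $\Q[t]$. The homology for $\Or_N$ is the invariant part of that for $\SO_N$. Taking invariants in the filtration gives the graded dimension in Proposition \ref{dims} for $\Or_N$. The proof of Theorem \ref{PBW} then applies.

The zero-dimensional flats of $G_N$ correspond to the partitions of $N$ into distinct odd parts for $\Or_N$, and into distinct even parts for $\Sp_N$ \cite[\S8.2]{CM}. Halving the parts gives a finite set $\nu$ of positive elements of $I$. Write $\beta_\nu$ for the corresponding class. The group $A_{G_N}(\nu)$ has order $2^{|\nu|}$, where $|\nu|$ is the cardinality of $\nu$.

\begin{theorem}\label{ising}
The map $\phi_\nu\mapsto\beta_\nu$ identifies $\Fock_\hw[t]$ with a $\fk^t$-submodule of $\N_\hw^{\C^*}$, on which $\fk^t$ acts by \eqref{bil}. The induced map
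\[
\UEA(\fw^t)\otimes_{\UEA(\fk^t)}\Fock_\hw[t]\longrightarrow\N_\hw^{\C^*}
\]
is an isomorphism.
\end{theorem}
\begin{proof}
Let $\rho$ be the ray of $G_{N+2m}$ with Levi subgroup $\GL_m\times G_N$, whose distinguished element is given by $\nu$, and with $\varpi$ the centre of $\GL_m$. The group $W_{M,\mu}$ is $\{\pm1\}$. So the values of $w_m(u^{2a+1})\beta_\nu$ vanish at the generic points of the line. By Corollary \ref{cor}(2) and Propositions \ref{values} and \ref{npm},
\[
w_m(u^{2a+1})\,\beta_\nu=t^{2a}\sum_{\nu'}\sigma_\rho(\nu')^{2a+1}\,n_\rho(\nu')\,\beta_{\nu'} .
\]
We compute $n_\rho$ from \eqref{cformula}. For $\sigma>0$ put $p=\sigma+\frac m2$ and $p'=\sigma-\frac m2$.

The part of $\fu$ of level $1$ is $\C^m\otimes\C^N$. By the Clebsch--Gordan rule, each $b\in\nu$ gives poles at $\sigma=\frac m2+b,\ \frac m2+b-1,\dots,|\frac m2-b|+1$, and zeros at these values minus one. These occur only for $p\in I$. In that case $b$ contributes
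\begin{itemize}
\item one pole and one zero if $|p'|<b<p$;
\item one pole if $b=p'$;
\item one zero if $b=p$ or $b=-p'$;
\item nothing otherwise.
\end{itemize}

The part of level $2$ is $\mathrm{Sym}^2\C^m$ in the symplectic case, with summands of dimensions $2m-1,2m-5,\dots$. In the orthogonal case it is $\bigwedge^2\C^m$, with summands of dimensions $2m-3,2m-7,\dots$. In both cases it contributes one pole if $p\in I$ and $p'\leq0$, and no pole otherwise. It contributes no zero if $p\in I$.

So the poles outnumber the zeros by one exactly when $p\in I\smallsetminus\nu$ and one of the three conditions in the table holds. The set $\nu'$ is read off from the eigenvalues of $\mu+\sigma\varpi$ on $\C^{N+2m}$. We put $\varepsilon=(-1)^{\#\{b\in\nu\,\mid\,|p'|<b<p\}}$.
\[
\begin{array}{c|c|c|c}
\text{condition}&\nu'&c_\rho(\nu')&n_\rho(\nu')\\ \hline
p'\in\nu&(\nu\smallsetminus\{p'\})\cup\{p\}&\varepsilon&\varepsilon\\
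p'=0&\nu\cup\{p\}&\varepsilon/2&\varepsilon\\
p'<0,\ -p'\notin\nu&\nu\cup\{p,-p'\}&\varepsilon/2&2\varepsilon
\end{array}
\]
These are exactly the cases in which $\phi_{-p}\phi_{p'}\phi_\nu\neq0$. In each of them the anticommutation relations give $2\phi_{-p}\phi_{p'}\phi_\nu=n_\rho(\nu')\phi_{\nu'}$. This proves the first claim.

The induced module has a $\Q[t]$-basis consisting of the ordered monomials
\[
w_{m_1}(u^{2a_1})\cdots w_{m_k}(u^{2a_k})\otimes\phi_\nu .
\]
Such a monomial maps to $\Ind_P(u_1^{2a_1}\cdots u_k^{2a_k}\beta_\mu)$, for the pair with $L=\prod\GL_{m_i}\times G_{N}$ determined by $\nu$. The group $W_{L,\mu}$ consists of the signed permutations of the $u_i$ that preserve the $m_i$. The averages of the ordered monomials in the $u_i^2$ form a basis of its invariants. So the images form a basis, by Theorem \ref{PBW}(1).
\end{proof}

Setting $t=0$ gives Theorem \ref{C}. The form of \S\ref{Wsec} becomes $\langle\beta_\nu,\beta_\nu\rangle=1/|A_{G_N}(\nu)|$, so the Virasoro lowering operators are the adjoints of the Hall operators for this natural pairing.

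\begin{example}
Let $v$ be the lowest weight vector. The table gives $w_1(u)^2v=\frac34\,w_2(u)v$ in $\M_{\Sp_4}$, and $w_1(u)^2v=\frac43\,w_2(u)v$ in $\M_{\Or_5}$. These are the level two null vector equations for the spin and energy fields of the Ising model.
\end{example}

\end{document}
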